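# A short proof of Volkov's theorem on Tate modules of elliptic curves over $\mathbb Q_p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $p\ge5$, Volkov determined which $\ell$-adic representations of the absolute Galois group of $\mathbb Q_p$ come from elliptic curves over $\mathbb Q_p$. The hard step is to construct, for $\ell=p$, a curve with a prescribed Hodge filtration. The known proofs construct a $p$-divisible group, apply the Serre–Tate theorem, and descend the resulting curve. We instead write down a Weierstrass equation. Its coefficients are the Taylor series of the flow of Ramanujan's vector field, which moves the Hodge line by a translation. The integrality of the vector field gives convergence, and its homogeneity puts the coefficients in $\mathbb Q_p$.

## 1. Introduction

Fix a prime $p\ge5$. Let $G=\operatorname{Gal}(\overline{\mathbb Q}_p/\mathbb Q_p)$, with inertia group $I$, and normalize the valuation by $v(p)=1$. Write $\mathrm{WD}(V)=(\rho,N)$ for the Weil–Deligne representation of an $\ell$-adic representation $V$ of $G$, assumed potentially semistable if $\ell=p$. As in [V1], all functors on representations are contravariant. Consider three conditions.

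- **(W1)** $\det\rho$ is unramified and sends geometric Frobenius to $p$.
- **(W2)** $(\rho,N)$ is defined over $\mathbb Q$: over an algebraically closed field, it is isomorphic to all its conjugates. In particular, $\rho$ has rational traces.
- **(W3)** If $N=0$, some lift of geometric Frobenius has an integer trace of absolute value at most $2\sqrt p$.

**Theorem** (Volkov [V1, Theorems 1 and 2]). *Let $\ell$ be any prime and $V$ a two-dimensional $\ell$-adic representation of $G$. The following are equivalent.*

1. *$V\cong V_\ell E$ for an elliptic curve $E/\mathbb Q_p$.*
2. *$V$ is potentially semistable of Hodge–Tate type $(0,1)$ if $\ell=p$, and in all cases $\mathrm{WD}(V)$ satisfies (W1)–(W3).*
3. *If $\ell\ne p$, then $\mathrm{WD}(V)$ belongs to the list $\mathbf{WD}^*$. If $\ell=p$, then $V$ is potentially semistable and its filtered module belongs to the list $\mathbf D^*$.*

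Both lists are given in §2. The implication (1)⇒(2) is classical, and (2)⇒(3) is linear algebra. The substance is (3)⇒(1) for $\ell=p$, especially for the potentially supersingular families parametrized by $\alpha\in\mathbb P^1(\mathbb Q_p)$.

### Previous work

Volkov's proof [V1] lifts a curve over $\mathbb F_p$ to a ring of ramification index $e$. It uses the Serre–Tate theorem and Fontaine's classification of $p$-divisible groups for $e<p-1$. She then proves a descent theorem, using Tate's full faithfulness theorem and Weil's criterion, and a further descent lemma for non-Galois extensions. The pairs $(e,p)=(4,5),(6,5),(6,7)$ need separate treatment.

Her later paper [V2] treats abelian varieties with tame potentially good reduction. It uses Breuil's theorem to produce the $p$-divisible group, followed again by Serre–Tate lifting and descent. Bosco [Bo] follows this strategy for elliptic curves over $\mathbb Q_3$. Bisatt, Furio and Lombardo [BFL] build on Volkov's parametrization to compute $\alpha$ from a given Weierstrass equation when $e<p-1$.

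### What is new

We prove the whole theorem. The new step is Proposition 3, a single formula that produces a curve for every potentially crystalline module in the list. It covers the ordinary and supersingular cases, for all $e$ and all $p\ge5$. Its proof rests on one polynomial identity and the usual bound for $v(n!)$.

The argument needs no classification of $p$-divisible groups, no Serre–Tate lifting or canonical lifts, and no descent of curves. It also does not use the theorem that weakly admissible modules are admissible. The one ingredient we add is the standard description of crystalline cohomology in a family by the Gauss–Manin connection, which only compares curves that are already given.

The vector field is Ramanujan's [Ra], written in the coordinates of Chazy's equation. Its relation to the Gauss–Manin connection is well known; see [Ka, Appendix 1], [Mo], and [Du, Appendix C]. So is the use of that connection to describe $p$-adic period maps; see [An] and [BS]. Our observation is that the flow inverts the period map explicitly, over $\mathbb Q_p$, on discs large enough to prove the theorem. The linear algebra in §3 is essentially that of [V1] and [FM], and is included for completeness.

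## 2. The lists and the standard facts

Fix $\pi_{12}$ with $\pi_{12}^{12}=-p$, a primitive twelfth root of unity $\zeta_{12}$, and a lift $\Phi$ of geometric Frobenius fixing $\pi_{12}$. For $e\in\{1,2,3,4,6\}$ put

$$
\pi=\pi_{12}^{12/e},\quad \zeta=\zeta_{12}^{12/e},\quad \gamma=\zeta+\zeta^{-1}\in\mathbb Z,\quad K_0=\mathbb Q_p(\zeta),\quad K=K_0(\pi).
$$

The group $\operatorname{Gal}(K/\mathbb Q_p)$ is generated by

$$
\tau:(\pi,\zeta)\mapsto(\zeta\pi,\zeta),\qquad \sigma:(\pi,\zeta)\mapsto(\pi,\zeta^p).
$$

We have $\sigma\tau\sigma^{-1}=\tau^p$ and $p\equiv\pm1\pmod e$.

An integer $a$ with $0<a^2<4p$ is prime to $p$. We write $u\in\mathbb Z_p^\times$ for the unit root of $X^2-aX+p$. For $e\ge3$, let $\mathcal N_e$ be the set of integers $a$ such that $(\gamma^2-4)(a^2-4p)$ is a rational square. Such integers satisfy $0<a^2<4p$. For $a\in\mathcal N_e$, the equation

$$
(2r-\gamma a)^2=(\gamma^2-4)(a^2-4p) \tag{2.1}
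$$

has the two rational solutions $r_\epsilon=u\zeta^\epsilon+pu^{-1}\zeta^{-\epsilon}$, $\epsilon=\pm1$.

**The list $\mathbf{WD}^*$.** In each member, $I$ acts through $\langle\tau\rangle$ for some $e$. The characteristic polynomials of $\rho(\tau)$ and $\rho(\Phi)$ are $X^2-\gamma X+1$ and $X^2-aX+p$. There are four types.

- **(m)** $N\ne0$, $e\le2$, and $\rho(\Phi)$ has eigenvalues $b,pb$ with $b=\pm1$.
- **(c)** $N=0$, $e\le2$, $a\in\mathbb Z$, and $a^2<4p$.
- **(o)** $N=0$, $e\ge3$, $e\mid p-1$, $a\in\mathcal N_e$, and $\operatorname{tr}(\rho(\Phi)\rho(\tau))=r_\epsilon$.
- **(s)** $N=0$, $e\ge3$, $e\mid p+1$, and $a=0$.

These data determine the representation over a given coefficient field. In type (m), use an eigenvector for $pb$ and its image under $N$ as a basis. In the other types $\rho(\Phi)$ has distinct eigenvalues, so $\rho$ is semisimple, and the data determine its character.

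**The list $\mathbf D^*$.** Each member is $D=K_0e_1\oplus K_0e_2$, with $\sigma$ fixing $e_1,e_2$. On $D_K=K\otimes_{K_0}D$ we have $\mathrm{Fil}^0=D_K$ and $\mathrm{Fil}^2=0$, and $\mathrm{Fil}^1$ is a line; this is the meaning of type $(0,1)$. In the first row $Ne_2=e_1$ and $Ne_1=0$. In the others $N=0$.

| Module | Parameters | $(\varphi e_1,\varphi e_2)$ | $\tau$ | Generator of $\mathrm{Fil}^1$ |
|---|---|---|---|---|
| $D_m(e;b;\alpha)$ | type (m), $\alpha\in\mathbb Q_p$ | $(be_1,\ pbe_2)$ | $\zeta$ | $\alpha e_1+e_2$ |
| $D_c(e;a;\alpha)$ | type (c), $a\ne0$, $\alpha\in\{0,1\}$ | $(ue_1,\ pu^{-1}e_2)$ | $\zeta$ | $\alpha e_1+e_2$ |
| $D_{pc}(e;a;\epsilon;\alpha)$ | type (o), $\alpha\in\{0,1\}$ | $(ue_1,\ pu^{-1}e_2)$ | $\operatorname{diag}(\zeta^\epsilon,\zeta^{-\epsilon})$ | $\alpha\pi^{-\epsilon}e_1+\pi^\epsilon e_2$ |
| $D_c(e;0)$ | type (c), $a=0$ | $(e_2,\ -pe_1)$ | $\zeta$ | $e_1$ |
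| $D_{pc}(e;0;\alpha)$ | type (s), $\alpha\in\mathbb P^1(\mathbb Q_p)$ | $(e_2,\ -pe_1)$ | $\operatorname{diag}(\zeta,\zeta^{-1})$ | $\alpha\pi^{-1}e_1+\pi e_2$ |

The value $\alpha=\infty$ means $\mathrm{Fil}^1=Ke_1$.

We use the following standard results.

**(F1) The functors** ([De, §8], [Fo2]). For $\ell\ne p$, $\mathrm{WD}(V)$ determines $V$. For $\ell=p$, a potentially semistable $V$ is semistable over $K$ exactly when $\rho$ is trivial on the inertia group of $K$. On such representations, $D(V)=\operatorname{Hom}_{G_K}(V,B_{\rm st})$ is a fully faithful functor to weakly admissible filtered $(\varphi,N,\operatorname{Gal}(K/\mathbb Q_p))$-modules. The representation $\mathrm{WD}(V)$ is $D(V)$ with $\rho(\tau)=\tau$ and $\rho(\Phi)=\sigma^{-1}\varphi$. We abbreviate $D(V_pE)$ to $D(E)$.

**(F2) The classical necessary conditions** ([ST], [Ro], [CDT, Proposition B.4.2]). For an elliptic curve $E/\mathbb Q_p$, the representation $V_pE$ is potentially semistable of type $(0,1)$. The representations $\mathrm{WD}(V_\ell E)$ are defined over $\mathbb Q$ and independent of $\ell$, including $\ell=p$. They satisfy (W1) by the Weil pairing, and (W3) for every Frobenius lift by Hasse's bound. This gives (1)⇒(2), as in [V1].

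**(F3) Comparison** ([Fo1], [Ts], [BO, §2]). If $E/\mathbb Q_p$ has good reduction over $K$, with special fibre $\bar E$, then $D(E)=H^1_{\rm cris}(\bar E)[1/p]$ as a $\varphi$-module, and $N=0$. The Berthelot–Ogus isomorphism

$$
D(E)_K\cong K\otimes_{\mathbb Q_p}H^1_{\rm dR}(E/\mathbb Q_p)
$$

respects the filtrations and the Galois actions. On the right, Galois acts through the factor $K$.

**(F4) Parallel transport** ([BO, §2], [Og, §§3, 5]; see also [DOP, §3.2.1]). For an elliptic curve over a smooth $\mathbb Z_p$-scheme $S$, the Gauss–Manin connection has a basis of horizontal analytic sections on each residue polydisc. If two points of $S(\mathcal O_K)$ have the same reduction, the Berthelot–Ogus isomorphisms identify the de Rham cohomologies of their generic fibres through the common special fibre. This identification is parallel transport.

**(F5) Deuring's theorem** ([Wa, Theorems 4.1 and 4.2]). For each integer $a$ with $a^2<4p$, some elliptic curve over $\mathbb F_p$ has Frobenius trace $a$ and has the maximal order of $\mathbb Q(\sqrt{a^2-4p})$ as its ring of $\mathbb F_p$-endomorphisms.

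**(F6) Kummer theory** ([BK, Example 3.9], [Se, Chapter IV, A.1]). The space $H^1(G,\mathbb Q_p(1))$ has as a basis the Kummer classes $[p]$ and $[1+p]$. Multiples of $[1+p]$ give crystalline extensions. For a Tate curve $E_q$, the extension $0\to\mathbb Q_p(1)\to V_pE_q\to\mathbb Q_p\to0$ has class $[q]$. Its Weil–Deligne representation has type (m) with $e=b=1$.

## 3. Linear algebra: (2) implies (3)

**Lemma 1.** *A two-dimensional Weil–Deligne representation satisfying (W1)–(W3) belongs to $\mathbf{WD}^*$.*

*Proof.* Elements of the finite group $\rho(I)$ have determinant $1$ and rational trace, hence order $1,2,3,4$ or $6$. Since $p\ge5$, wild inertia acts trivially. Thus $I$ acts through a faithful representation of $\langle\tau\rangle$ for some $e$, and $\rho(\tau)$ has characteristic polynomial $X^2-\gamma X+1$.

Suppose $N\ne0$. A matrix of finite order commuting with $N$ is scalar, so $e\le2$. The relation $N\rho(\Phi)=p\rho(\Phi)N$ shows that $\rho(\Phi)$ has eigenvalues $b,pb$. By (W1), $b^2=1$. This is type (m).

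Suppose $N=0$. If $e\le2$, the traces of all Frobenius lifts agree up to sign, giving type (c). If $e\ge3$ and $e\mid p+1$, then $\rho(\Phi)$ exchanges the two eigenlines of $\rho(\tau)$ over an algebraic closure. Its trace is therefore zero, giving type (s).

Finally, if $e\ge3$ and $e\mid p-1$, the two matrices diagonalize simultaneously. The eigenvalues of any two Frobenius lifts then differ by roots of unity, so they are algebraic integers by (W1) and (W3). Hence $a\in\mathbb Z$ by (W2). The diagonal forms show that $r=\operatorname{tr}(\rho(\Phi)\rho(\tau))$ satisfies (2.1). Since $r$ is rational, we have type (o). ∎

This settles $\ell\ne p$. Now let $\ell=p$ and $D=D(V)$, with $e$ given by the lemma. By Hilbert 90, $\mathrm{Fil}^1$ is spanned by a Galois-invariant vector of $D_K$. Outside type (s), we have $K_0=\mathbb Q_p$ and $\varphi=\rho(\Phi)$.

*Types (m), (o), and (c) with $a\ne0$.* A suitable eigenbasis of $\varphi$ puts $\varphi,N,\tau$ in the form shown in the table. The invariants of $D_K$ have $\mathbb Q_p$-basis $\pi e_1,\pi e_2$ if $e\le2$, and $\pi^{-\epsilon}e_1,\pi^\epsilon e_2$ otherwise. Since $e_1$ spans a subobject of slope zero, weak admissibility excludes $\mathrm{Fil}^1=Ke_1$. Thus the filtration has the stated form with $\alpha\in\mathbb Q_p$. When $N=0$, rescaling $e_1$ makes $\alpha\in\{0,1\}$.

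*Type (c) with $a=0$.* The invariants of $D_K$ are $\pi D$, so some $e_1\in D$ spans $\mathrm{Fil}^1$. Put $e_2=\varphi e_1$. These vectors form a basis because $X^2+p$ is irreducible, and we obtain $D_c(e;0)$.

*Type (s).* The $\zeta$-eigenline of $\tau$ is stable under $\sigma$, since $\sigma$ inverts both $\tau$ and $\zeta$. By Hilbert 90 it has a $\sigma$-fixed generator $e_1$. Then $e_2=\varphi e_1$ is $\sigma$-fixed, $\tau e_2=\zeta^{-1}e_2$, and $\varphi^2=\rho(\Phi)^2=-p$. The invariants of $D_K$ have basis $\pi^{-1}e_1,\pi e_2$, so $D\cong D_{pc}(e;0;\alpha)$ for some $\alpha$.

This proves (2)⇒(3).

## 4. The construction

Consider the family

$$
C:\ y^2=f(x)=x^3+c_1x^2+c_2x+c_3
$$

over $S=\operatorname{Spec}\mathbb Z_p[c_1,c_2,c_3,1/\operatorname{disc}f]$. Its first de Rham cohomology has basis $\omega=dx/y$, $\eta=x\,dx/y$, and $\omega$ spans the Hodge line [Ka, Appendix 1]. Define a derivation of $\mathbb Z[c_1,c_2,c_3]$ by

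$$
\delta c_1=c_2,\qquad \delta c_2=6c_3,\qquad \delta c_3=4c_1c_3-c_2^2.
$$

If $c_i$ has weight $i$, then $\delta$ raises weights by one.

**Lemma 2.** *The Gauss–Manin connection satisfies $\nabla_\delta\omega=\eta$ and $\nabla_\delta\eta=0$.*

*Proof.* We may invert $p$ and remove the point at infinity, which does not change $H^1_{\rm dR}$ in characteristic zero. On the affine curve, $\nabla_\delta$ is induced by the Lie derivative $L$ along any lift of $\delta$ [KO]. Take

$$
\delta x=2x^2+2c_1x+c_2,\qquad \delta y=(3x+2c_1)y.
$$

This respects $y^2=f$, by the identity

$$
2(3x+2c_1)f=(2x^2+2c_1x+c_2)f'+c_2x^2+6c_3x+4c_1c_3-c_2^2.
$$

On relative differentials we get

$$
L\omega=\big((4x+2c_1)-(3x+2c_1)\big)\omega=\eta,
$$

$$
L\eta=(\delta x+x^2)\omega=f'(x)\,\omega=2\,dy.
$$

The last form is exact. ∎

For $s=(s_1,s_2,s_3)\in S(\mathbb Z_p)$, put

$$
H=H^1_{\rm dR}(C_s/\mathbb Z_p)=\mathbb Z_p\omega\oplus\mathbb Z_p\eta.
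$$

This is the crystalline cohomology of the reduction of $C_s$. Its Frobenius $\varphi$ has characteristic polynomial $X^2-aX+p$, where $a$ is the Frobenius trace of that reduction. Since Frobenius kills regular one-forms in characteristic $p$,

$$
\varphi\omega\in pH. \tag{4.1}
$$

The flow of $\delta$ starting at $s$ is $c(T)=(c_1(T),c_2(T),c_3(T))$, where

$$
c_i(T)=\sum_{n\ge0}(\delta^nc_i)(s)\,\frac{T^n}{n!}. \tag{4.2}
$$

Indeed, by the Leibniz rule, $g\mapsto\sum_n(\delta^ng)(s)T^n/n!$ is a ring homomorphism carrying $\delta$ to $d/dT$.

**Proposition 3.** *Let $e\in\{1,2,3,4,6\}$ and $\lambda=\pi^\nu$ with $\nu=\pm1$. Let $s\in S(\mathbb Z_p)$ and $t\in K$ satisfy*

$$
\lambda^{2i}s_i\in\mathbb Q_p\ \ (i=1,2,3),\qquad t\in\lambda^2\mathbb Q_p,\qquad v(t)>0.
$$

*Then the series (4.2) converge at $t$, and*

$$
E:\quad y^2=x^3+\lambda^2c_1(t)\,x^2+\lambda^4c_2(t)\,x+\lambda^6c_3(t) \tag{4.3}
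$$

*is an elliptic curve over $\mathbb Q_p$ with good reduction over $K$. Its module $D(E)$ is the $\varphi$-module $K_0\otimes H$, with $\sigma$ fixing $\omega,\eta$, and with*

$$
\tau\omega=\zeta^\nu\omega,\qquad \tau\eta=\zeta^{-\nu}\eta,\qquad \mathrm{Fil}^1=K(\omega+t\eta).
$$

*Proof. Convergence.* We have $(\delta^nc_i)(s)\in\mathbb Z_p$, and $v(n!)\le(n-1)/(p-1)$ for $n\ge1$. So $c(T)$ converges on the disc $v(T)>1/(p-1)$ and maps it into the residue polydisc of $s$. If $t\ne0$, then $v(t)$ is a positive element of $2\nu/e+\mathbb Z$. Hence

$$
v(t)\ge\tfrac13>\tfrac1{p-1}.
$$

Thus $C_{c(t)}$ is an elliptic curve over $\mathcal O_K$ with the same special fibre as $C_s\otimes\mathcal O_K$.

*Field of definition.* Since $\delta^nc_i$ is homogeneous of weight $i+n$,

$$
\lambda^{2i}(\delta^nc_i)(s)\,t^n=(\delta^nc_i)(\lambda^2s_1,\lambda^4s_2,\lambda^6s_3)\,(t/\lambda^2)^n\in\mathbb Q_p.
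$$

So (4.3) has coefficients in $\mathbb Q_p$. The map $(x,y)\mapsto(\lambda^2x,\lambda^3y)$ is a $K$-isomorphism from $C_{c(t)}$ to $E$. By (F3), $D(E)=K_0\otimes H$ as a $\varphi$-module.

*Filtration and Galois action.* By Lemma 2, the sections $\eta$ and $\omega-T\eta$ are horizontal along $c(T)$. By (F4), the classes $dx/y$ and $x\,dx/y$ on $C_{c(t)}$ therefore correspond to $\omega+t\eta$ and $\eta$ in $K\otimes H$. The classes $dx/y$ and $x\,dx/y$ on $E$ then correspond to

$$
\lambda^{-1}(\omega+t\eta)\qquad\text{and}\qquad\lambda\eta.
$$

By (F3), the first spans $\mathrm{Fil}^1$ and both are Galois-invariant. Subtracting $t/\lambda^2\in\mathbb Q_p$ times the second from the first shows that $\lambda^{-1}\omega$ is invariant too. Since $\sigma\lambda=\lambda$ and $\tau\lambda=\zeta^\nu\lambda$, the action on $\omega,\eta$ is as stated. ∎

The condition on $s$ is automatic for $e\le2$. It holds for curves $y^2=x^3+B$ when $e=3,6$, and for curves $y^2=x^3+Ax$ when $e=4$.

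## 5. Existence: (3) implies (1)

First let $\ell=p$. By (F1), it suffices to find $E$ with $D(E)\cong D(V)$.

### The supersingular families $D_{pc}(e;0;\alpha)$

Take $C_s:y^2=x^3+1$ if $e=3,6$, and $C_s:y^2=x^3+x$ if $e=4$. Apply Proposition 3 first with $t=0$. The semilinear map $\varphi$ commutes with $\tau$, and $\sigma\zeta=\zeta^{-1}$. So $\varphi$ exchanges the lines spanned by $\omega$ and $\eta$. Its determinant on $H$ is $p$, so

$$
\varphi\eta=\kappa\omega,\qquad \varphi\omega=-p\kappa^{-1}\eta
$$

for some nonzero $\kappa\in\mathbb Z_p$. By (4.1), $\kappa$ is a unit.

Given $\alpha\in\mathbb P^1(\mathbb Q_p)$, make the following choices, with $1/\infty=0$.

| Range | $\nu$ | $t$ | $(e_1,e_2)$ |
|---|---|---|---|
| $\alpha\in p\mathbb Z_p$ | $-1$ | $\alpha/(\kappa\pi^2)$ | $(\eta,\ \kappa\omega)$ |
| $\alpha\notin p\mathbb Z_p$ | $1$ | $-p\pi^2/(\kappa\alpha)$ | $(\omega,\ -p\kappa^{-1}\eta)$ |

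In both cases $t\in p\lambda^2\mathbb Z_p$, so $v(t)\ge1-2/e>0$ and Proposition 3 applies. The vectors $e_1,e_2$ are $\sigma$-fixed, and substitution gives

$$
\varphi e_1=e_2,\qquad \varphi e_2=-pe_1,\qquad \tau=\operatorname{diag}(\zeta,\zeta^{-1}),
$$

$$
K(\omega+t\eta)=K(\alpha\pi^{-1}e_1+\pi e_2).
$$

Thus $D(E)\cong D_{pc}(e;0;\alpha)$.

### The modules $D_c(e;0)$

Let $C_s$ lift a curve of trace zero, which exists by (F5). Take $\nu=1$, $t=0$, $e_1=\omega$ and $e_2=\varphi\omega$.

### The ordinary modules $D_c(e;a;\alpha)$ and $D_{pc}(e;a;\epsilon;\alpha)$

Take the curve of trace $a$ given by (F5). If $e\ge3$, the condition $a\in\mathcal N_e$ says that $\mathbb Q(\sqrt{a^2-4p})=\mathbb Q(\zeta)$. The curve then has an automorphism of order $e$. It therefore has an equation $y^2=x^3+B$ if $e=3,6$, or $y^2=x^3+Ax$ if $e=4$. Let $C_s$ be a lift to $\mathbb Z_p$, of the same shape when $e\ge3$.

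The eigenvalues $u$ and $p/u$ are distinct modulo $p$, so $H$ has a corresponding eigenbasis $e_1,e_2$. By (4.1), we can normalize

$$
e_2=\omega+t_0\eta,\qquad t_0\in p\mathbb Z_p.
$$

If $e\le2$, take $\nu=1$. If $e\ge3$, take $\nu=-\epsilon$. In the latter case, Proposition 3 with $t=0$ shows that the linear map $\varphi$ commutes with $\tau$. So $\omega$ and $\eta$ are eigenvectors of $\varphi$; hence $t_0=0$, and we may take $e_1=\eta$. In either case, $\varphi$ and $\tau$ have the required form.

Both $t=t_0$ and $t=t_0+p\lambda^2$ satisfy the hypotheses of Proposition 3. The first gives $\mathrm{Fil}^1=Ke_2$, which is $\alpha=0$. The second gives a Galois-stable line different from $Ke_2$. This line also differs from $Ke_1$, because $\omega+t\eta$ is congruent to $e_2$ modulo the maximal ideal of $\mathcal O_K$. Rescaling $e_1$ gives $\alpha=1$.

### The modules $D_m(e;b;\alpha)$

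Quadratic twists of representations are realized by quadratic twists of curves, so we may assume $e=b=1$. Then $D(V)$ has the subobject $\mathbb Q_pe_1\cong D(\mathbb Q_p)$, with quotient $D(\mathbb Q_p(1))$. By (F1), there is an exact sequence

$$
0\to\mathbb Q_p(1)\to V\to\mathbb Q_p\to0.
$$

By (F6), its class is $m[p]+n[1+p]$ with $m,n\in\mathbb Q_p$, and $m\ne0$ because $N\ne0$. Multiplying the class by a nonzero scalar does not change the isomorphism class of $V$. We may therefore assume that $m$ is a positive power of $p$ and $n\in\mathbb Z_p$. Then $V\cong V_pE_q$ for $q=p^m(1+p)^n$.

### The case $\ell\ne p$

The four quadratic twists of a Tate curve give the four representations of type (m). Every other set of parameters in $\mathbf{WD}^*$ occurs for a module in the last four rows of $\mathbf D^*$. We have realized that module by a curve $E$. By (F2), $\mathrm{WD}(V_\ell E)$ has the same parameters. These determine the Weil–Deligne representation, which determines the $\ell$-adic representation by (F1).

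This completes the proof of the theorem. ∎

## 6. The supersingular equations

Put $h(T)=c_1(T)$. Then $c_2=h'$ and $c_3=h''/6$, and the flow is the single equation

$$
h'''=4hh''-6(h')^2,
$$

which is Chazy's equation for $2h$. The two starting curves used for the supersingular families give series independent of $p$:

$$
h=3T^2-\tfrac{12}{5}T^5+\tfrac{24}{35}T^8+\cdots\quad(e=3,6),
\qquad
h=T-T^3+\tfrac15T^5+\cdots\quad(e=4).
$$

For $e\ge3$ dividing $p+1$ and $z\in\mathbb Z_p$, §5 shows that the curve

$$
y^2=x^3+\lambda^2h(t)\,x^2+\lambda^4h'(t)\,x+\tfrac16\lambda^6h''(t),\qquad t=p\lambda^2z,
$$

is defined over $\mathbb Q_p$ and has filtered module $D_{pc}(e;0;\alpha)$. Here $\alpha=p\kappa z$ if $\lambda=\pi^{-1}$, and $\alpha=-1/(\kappa z)$ if $\lambda=\pi$. These two discs partition $\mathbb P^1(\mathbb Q_p)$. The explicit examples in [V1] for these families are the centres $\alpha=0$ and $\alpha=\infty$.
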